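\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\NC}{\mathrm{NC}}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title{Short geodesics in the dual braid complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a Crofton formula for loops of filtrations, we describe the shortest closed geodesic in a minimal counterexample to the Brady--McCammond conjecture. Up to duality, it must keep a fixed set of at least four strands apart from the others, and there cannot be four disjoint such sets. The conjecture itself is not proved.
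\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Khovanov and Seidel \cite{KS} showed that the braid group acts faithfully on a category lifting the Burau representation. Gadbled, Thiel and Wagner \cite{GTW} did the same for the extended braid group of affine type $A$. Such actions also carry geometry: Licata and Queffelec \cite{LQ} recovered the dual Garside length from one of the gradings. The main open question about this geometry is whether it is nonpositively curved.

Brady and McCammond \cite{BM} conjectured that it is. Their conjecture says that a finite spherical complex $Y_n$, built from the noncrossing partitions of $n$ points, is CAT(1). It implies that the braid groups, and the groups of \cite{GTW}, are CAT(0). It is known for $n\le5$ \cite{BM}, for $n=6$ by Haettel, Kielak and Schwer \cite{HKS}, and for $n=7$ by Jeong \cite{Je}. The last two proofs embed $Y_n$ in a building and inspect the faces at which a geodesic can turn.

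We aimed at the whole conjecture and fall short of it. In particular, no new value of $n$ is settled here. What we prove is a reduction which is uniform in $n$.

Suppose the conjecture fails. Let $n$ be minimal, and let $\gamma$ be a shortest isometrically embedded circle in $Y_n$, of length $L<2\pi$. A point of $Y_n$ assigns to any two strands a height at which they merge. For a nonempty proper set $S$ of strands, let $k_S(t)$ be the first height at which $S$ meets its complement in $\gamma(t)$. Call $S$ \emph{isolated} if $k_S>\ell$ for some $L$-periodic function $\ell$ with $\ell''+\ell\ge0$.

\begin{thm*}
With this notation:
\begin{itemize}
\item $L>\pi$.
\item Either $\gamma$ or its Kreweras dual has an isolated set.
\item Every isolated set $S$ satisfies $4\le|S|\le n-4$.
\item There are no four pairwise disjoint isolated sets.
\end{itemize}
\end{thm*}

The second and third points force $n\ge8$, so the published cases follow at once, without any list of faces. The main ingredient is a Wirtinger inequality for loops of filtrations (Proposition \ref{wirt}).

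Several ideas are borrowed. The strategy of excluding short geodesics is due to Gromov and Bowditch \cite{Bo}, and the linear embedding to \cite{BM,HKS}. Panov and Petrunin \cite{PP} used convex functions to constrain geodesics in a different space attached to braids. We adapt the integral-geometric proof of the isoperimetric inequality \cite{Sa}, the use of Harder--Narasimhan filtrations in Bogomolov's inequality, and Courant's nodal domain argument. Lemma \ref{count} is an analogue of Scott's inequality \cite{Sc}.

The first section introduces the complex, and the second its linear representation. The third proves the Wirtinger inequality by counting intersections. The fourth computes variations of $\gamma$, and the last proves the theorem.

\section{Braid groups}

\subsection{Noncrossing partitions}

Place $n\ge3$ black points $1,\dots,n$ on a circle, and a white point $i^*$ between $i$ and $i+1$. Indices are taken modulo $n$, and $N=n-1$. Let $\NC_n$ be the lattice of noncrossing partitions of the black points. The rank $\rk\pi$ is $n$ minus the number of blocks. Every noncrossing partition has a block which is a cyclic interval.

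The Kreweras complement $\pi^*$ is a noncrossing partition of the white points. Two white points lie in the same block when the interval of black points between them is a union of blocks of $\pi$. The map $\pi\mapsto\pi^*$ is an order-reversing bijection.

\subsection{The dual braid complex}

Let $X_n$ be the set of nondecreasing right-continuous maps $x\colon\R\to\NC_n$, written $\lambda\mapsto x_\lambda$, going from the bottom element to the top element. We write $x_{<\lambda}$ for the left limit. The \emph{heights} $z_1\le\dots\le z_N$ of $x$ are the jumps of $\rk x_\lambda$, counted with multiplicity.

Each maximal chain of $\NC_n$ gives a \emph{chamber}, a copy of the Euclidean cone $\{z_1\le\dots\le z_N\}$. The piecewise spherical complex
$$Y_n=\Big\{x\in X_n:\ \sum z_a=0,\ \sum z_a^2=1\Big\}$$
is the diagonal link of \cite{BM}. If $Y_m$ is CAT(1) for all $m\le n$, then the braid group on $n$ strands is CAT(0) \cite[Theorem 5.10, Proposition 8.3]{BM}. The extended affine braid group on $n-1$ strands has finite index in it, and is then CAT(0) too.

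Let $h_{ij}(x)$ be the least $\lambda$ for which $i$ and $j$ lie in one block of $x_\lambda$. These \emph{merge heights} embed $Y_n$ topologically in a Euclidean space. For a nonempty proper set $S$ of black points, put
$$k_S=\min_{i\in S,\ j\notin S}h_{ij},\qquad k_j=k_{\{j\}},\qquad h_i=h_{i,i+1}.$$
The formula $x^*_\lambda=(x_{<-\lambda})^*$ defines an isometry onto the corresponding complex for the white points. It changes the sign of the heights.

\subsection{A minimal counterexample}\label{minimal}

From now on, $n$ is the least integer for which $Y_n$ is not CAT(1), assuming there is one. Then $Y_n$ is locally CAT(1) \cite{BM}. By \cite[II.4.16]{BH}, it contains an isometrically embedded circle $\gamma\colon\R/L\Z\to Y_n$, where $L<2\pi$ is twice the injectivity radius. Geodesics shorter than $L/2$ are unique, so triangles of perimeter less than $L$ satisfy the CAT(1) inequality by Alexandrov's patchwork \cite[II.4.9]{BH}. The circle $\gamma$ is a finite concatenation of arcs of great circles in chambers.

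Everything proved below for $\gamma$ also holds for $\gamma^*$.

\begin{lem}\label{locmin}
Every loop sufficiently close to $\gamma$ in the uniform metric has length at least $L$.
\end{lem}

\begin{proof}
Let $o$ be the midpoint of a geodesic $[a,b]$, and suppose the triangle $aby$ has perimeter less than $L$. Comparison gives
\begin{equation}\label{mid}
\cos d(o,y)\ge\frac{\cos d(a,y)+\cos d(b,y)}{2\cos(d(a,b)/2)}\ge\cos\frac{d(a,y)+d(b,y)}2 .
\end{equation}
Given a loop of length less than $L$, choose $a,b$ bisecting it. By \eqref{mid}, the loop lies within $L/4$ of $o$. If it is close enough to $\gamma$, then $\gamma$ lies in a ball about $o$ of radius less than $\min(\pi/2,3L/8)$.

Let $\gamma(t)$ be farthest from $o$. Apply the first inequality of \eqref{mid} to the triangle with vertices $\gamma(t\pm\delta)$ and $o$, for small $\delta>0$. We get $\cos d(o,\gamma(t))\ge\cos d(o,\gamma(t))/\cos\delta$, which is absurd.
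\end{proof}

\section{Representations}

\subsection{A quadratic form}

Put $\omega=2\pi/L>1$. Let $\T$ be the space of continuous functions on $\R/L\Z$ which are piecewise of the form $a+b\cos t+c\sin t$. It is closed under $\max$ and $\min$. Set
$$W(f,g)=\int(f'g'-fg)\,dt,\qquad W(f)=W(f,f).$$
By the classical Wirtinger inequality, $W$ is positive definite on functions of mean zero.

Call $f\in\T$ \emph{convex} if $W(f,s)\le0$ for all nonnegative $s\in\T$. This says that $f''+f\ge0$ as a distribution, and it implies $\int f\ge0$. A set $S$ is \emph{isolated} if $k_S(\gamma(t))>\ell(t)$ for all $t$, for some convex $\ell\in\T$.

Let $G_s\in\T$ be given by $G_s(t)=\cos(t-s)$ for $|t-s|\le L/2$. Integration by parts gives
\begin{equation}\label{green}
W(f,G_s)=-2\sin(L/2)\,f(s+L/2).
\end{equation}
In particular $G_s$ is convex.

\begin{lem}\label{anti}
There is $c>0$ such that $f(t)+f(t+L/2)\ge c\int f$ for every convex $f$ and every $t$.
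\end{lem}

\begin{proof}
For $0\le u\le L/2$,
$$(G_t+G_{t+L/2})(t+u)=2\cos(L/4)\cos(u-L/4)\ge2\cos^2(L/4).$$
Test the convexity of $f$ against $G_t+G_{t+L/2}-2\cos^2(L/4)$ and use \eqref{green}.
\end{proof}

\subsection{Loops of filtrations}

Let $U$ be a finite-dimensional vector space over $\mathbb F_2$. A \emph{loop of filtrations} on $U$ is a family of subspaces $U_\lambda(t)$ of the following kind. The circle is divided into finitely many closed intervals. On each of them there are a complete flag $(F_a)$ and functions $z_1\le\dots\le z_{\dim U}$, restrictions of elements of $\T$, such that $U_\lambda(t)=F_a$ with $a=\#\{b:z_b(t)\le\lambda\}$. Put
$$D_U=\sum_a z_a\in\T,\qquad W(U)=\sum_aW(z_a).$$

Subspaces and quotients inherit loops of filtrations. On each interval, the heights of $U$ are shared out between a subspace and the corresponding quotient. Hence $D$ and $W$ are additive in short exact sequences. The dual of $U$ is filtered by the annihilators of the $U_{<-\lambda}(t)$, and has the opposite heights.

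For a nonzero vector $v$, let $h_v$ be the height of the line it spans. For a nonzero linear form $\varphi$, let $k_\varphi$ be the height of $U/\ker\varphi$.

\subsection{Linear representation}

Let $V$ be the $\mathbb F_2$-space of even sets of black points. Let $V(\pi)$ be the subspace of those meeting every block of $\pi$ evenly. Then $\dim V(\pi)=\rk\pi$, and $V(\pi)\subset V(\pi')$ if and only if $\pi\le\pi'$. Thus $V_\lambda(t)=V(\gamma(t)_\lambda)$ is a loop of filtrations with the same heights as $\gamma$. Since $\gamma$ has unit speed in the unit sphere,
\begin{equation}\label{zero}
W(V)=0.
\end{equation}

The next lemma is where planarity enters.

\begin{lem}\label{planar}
Every $k_\varphi$ equals $k_S\circ\gamma$ for a nonempty proper set $S$ of black points. Every $h_v$ equals $-k_T\circ\gamma^*$ for a nonempty proper set $T$ of white points.
\end{lem}

\begin{proof}
A nonzero form is $v\mapsto|v\cap S|$ for such a set $S$. It vanishes on $V(\pi)$ exactly when $S$ is a union of blocks of $\pi$. This gives the first assertion.

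A nonzero $v$ divides the circle into an even number of arcs. Let $T$ consist of the white points on every second arc. Two white points are separated by $T$ exactly when the interval between them meets $v$ oddly.

The complement of a block of $\pi$ is a disjoint union of intervals, each a union of blocks. So $v\in V(\pi)$ if and only if $v$ meets evenly every interval which is a union of blocks. This says that $T$ is a union of blocks of $\pi^*$, and the second assertion follows.
\end{proof}

\section{Intersection numbers}

\subsection{A Crofton formula}

For subspaces $E,F$, write $d(E,F)=\dim(E+F)-\dim(E\cap F)$.

\begin{lem}\label{count}
For subspaces $E_0,\dots,E_q=E_0$ we have
$$\sum_{i=1}^qd(E_{i-1},E_i)\ge2\Big(\dim\sum_iE_i-\dim\bigcap_iE_i\Big).$$
\end{lem}

\begin{proof}
Since the sequence is closed, the left side is $2\sum e_i$, where $e_i=\dim E_i/(E_i\cap E_{i-1})$. Put
$$P_i=E_0+\dots+E_i,\qquad Q_i=E_i\cap\dots\cap E_q,$$
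and consider the chain $E_i\cap E_{i-1}\subset E_i\cap P_{i-1}\subset E_i$. Its upper quotient is $P_i/P_{i-1}$. Its lower quotient contains $Q_i/Q_{i-1}$, because $Q_i\subset E_i\cap E_0$ and $Q_i\cap E_{i-1}=Q_{i-1}$. Summing over $i$ gives the claim, as $P_0=Q_q$.
\end{proof}

Fix $\theta\in\{1,\omega\}$. For $A>0$ and $s\in\R/L\Z$, define the \emph{test function}
$$g_{A,s}(t)=A\cos\theta(t-s),\qquad |t-s|\le L/2 .$$

\begin{prop}\label{crofton}
Suppose that no test function $g$ satisfies $h_v<g$ everywhere for some $v\ne0$, or $k_\varphi>g$ everywhere for some $\varphi\ne0$. Then
$$\sum_a\int(z_a'^2-\theta^2z_a^2)\,dt\ge0 .$$
If $\theta=1$ and some height takes a negative value, the inequality is strict.
\end{prop}

\begin{proof}
Let $m(A,s)$ be the number of pairs $(a,t)$ with $z_a(t)=g_{A,s}(t)$. We integrate $m$, and then bound it from below.

Parametrize the intersections with a height $z$ by the time $t$ and the slope $w$ of the test function:
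$$z(t)=A\cos\theta u,\qquad w=-\theta A\sin\theta u,\qquad u=t-s\in(-L/2,L/2).$$
Then $A\,dA=z\,dz+\theta^{-2}w\,dw$ and $dz\wedge dw=-\theta^2A\,dA\wedge du$. Therefore
$$\theta^2A\,dA\wedge ds=(z'-w)\,dt\wedge dw .$$
The condition $A\le R$ reads $|w|\le\theta\sqrt{R^2-z^2}$. We have $\int_{-b}^b|w-c|\,dw=b^2+c^2$ when $|c|\le b$. So for large $R$ the area formula gives
\begin{equation}\label{area}
\theta^2\iint_{A\le R}\big(m-2\dim U\big)A\,dA\,ds\le\sum_a\int(z_a'^2-\theta^2z_a^2)\,dt .
\end{equation}
If $\theta=1$ and $z(t)<0$, slopes near $0$ do not occur, because $|u|<L/2<\pi$. In that case \eqref{area} is strict.

By Sard's theorem, for almost every $(A,s)$ the intersections are finite in number, transverse, and away from all break points. Fix such a test function $g$. The subspace $E(t)=U_{g(t)}(t)$ is constant between intersection times. Near an intersection time $\tau$, it lies between $U_{<g(\tau)}(\tau)$ and $U_{g(\tau)}(\tau)$. Hence its successive values $E_i$ satisfy $\sum d(E_{i-1},E_i)\le m(A,s)$.

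A nonzero $v\in\bigcap E_i$ would have $h_v\le g$, and so $h_v<g$ by transversality. Likewise, a nonzero form vanishing on $\sum E_i$ would have $k_\varphi>g$. Both are excluded, so Lemma \ref{count} gives $m\ge2\dim U$ almost everywhere.
\end{proof}

\subsection{A Wirtinger inequality}

In this subsection we assume $L>\pi$, so that $\kappa=-\cos(L/2)>0$. Define positive measures
$$\nu_s(f)=-W(f,G_s+\kappa)=2\sin(L/2)f(s+L/2)+\kappa\int f .$$
A direct computation gives $\nu_s(G_s)=0$. Let $\mathcal N$ be the set of nonzero nonnegative linear combinations of $dt$ and the $\nu_s$.

\begin{lem}\label{lorentz}
For $\nu\in\mathcal N$, the form $W$ is positive definite on $\ker\nu$.
\end{lem}

\begin{proof}
We have $\nu=-W(\cdot,\phi)$ for some nonzero $\phi\ge0$, and $\nu$ dominates a positive multiple of $dt$. So $W(\phi)<0$. If $f\in\ker\nu$ were nonzero with $W(f)\le0$, then $W$ would be nonpositive on the plane spanned by $f$ and $\phi$. But this plane contains a nonzero function of mean zero.
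\end{proof}

\begin{lem}\label{semistable}
Let $\nu\in\mathcal N$. Suppose $\nu(D_U)=0$ and $\nu(D_{U'})\ge0$ for all subspaces $U'$. Then $W(U)\ge0$, with equality only if all heights vanish.
\end{lem}

\begin{proof}
Define the slope of a nonzero subquotient $Q$ as the mean value of $D_Q/\dim Q$. Take the Harder--Narasimhan filtration $0=U_0\subset\dots\subset U_p=U$. Its quotients $Q_i$ have dimensions $r_i$ and slopes $\mu_1<\dots<\mu_p$, and every nonzero subspace of $Q_i$ has slope at least $\mu_i$.

Subtract $c_i=D_{Q_i}/r_i$ from all heights of $Q_i$. Afterwards every $h_v$ has nonnegative mean and every $k_\varphi$ has nonpositive mean. The test functions with $\theta=\omega$ have mean zero, so Proposition \ref{crofton} applies. Since $\omega>1$, we obtain
$$W(U)\ge\sum_ir_iW(c_i),$$
with equality only if all heights of each $Q_i$ equal $c_i$.

The right side is the value of $W$ on the vector-valued function $c=(\sqrt{r_i}\,c_i)_i$, whose mean is $\mu=(\sqrt{r_i}\,\mu_i)_i$. If $\mu=0$, the classical Wirtinger inequality finishes the proof.

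Otherwise the components of $c$ orthogonal to $\mu$ have mean zero, so it suffices to show $W(g)>0$ for
$$g=\langle c,\mu\rangle=\mu_pD_U-\sum_{i<p}(\mu_{i+1}-\mu_i)D_{U_i}.$$
We have $\nu(g)\le0$ and $\int g>0$. Hence $g$ is killed by $\nu+a\,dt$ for some $a\ge0$, and Lemma \ref{lorentz} applies.
\end{proof}

\begin{prop}\label{wirt}
Suppose there are no $A>0$ and $s$ such that $k_\varphi>AG_s$ for some $\varphi\neq0$, or $h_v<-AG_s$ for some $v\ne0$. Then $W(U)\ge0$. If equality holds, there is a subspace $U^-$ with
$$U_{<0}(t)\subset U^-\subset U_0(t)\quad\text{for all }t.$$
\end{prop}

\begin{proof}
We first prove the following claim by induction on the dimension.

\emph{Suppose no form on $Q$ satisfies $k_\varphi>AG_s$, and some $\nu\in\mathcal N$ is nonnegative on $D_{Q'}$ for all $Q'\subset Q$. Then $W(Q)\ge0$, with equality only if all heights are nonnegative.}

If no vector satisfies $h_v<AG_s$, this is Proposition \ref{crofton} with $\theta=1$. Otherwise $\nu_s(h_v)<0$ for some $v$ and $s$. Move along the segment from $\nu$ to $\nu_s$, and let $\nu'$ be the last point which is nonnegative on all $D_{Q'}$. There are finitely many subspaces, so $\nu'(D_{Q'})=0$ for some $Q'\ne0$. Lemma \ref{semistable} applies to $Q'$. The induction hypothesis applies to $Q/Q'$, with the measure $\nu'$. Additivity of $W$ proves the claim.

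Now choose $U^-\subset U$ minimizing $\int D_{U^-}$. The claim applies with $\nu=dt$ both to $U/U^-$ and to the dual of $U^-$. Hence $W(U)\ge0$. In the case of equality, $U/U^-$ has nonnegative heights and $U^-$ has nonpositive heights, which gives the inclusions.
\end{proof}

\section{Variations of the shortest geodesic}

\subsection{First and second variation}

Write $z(t)\in\R^N$ for the heights of $\gamma(t)$. We shall deform $\gamma$ to loops $\gamma^\varepsilon$ in $X_n$ whose merge heights lie in $\T$ and tend uniformly to those of $\gamma$. Such a loop is a finite concatenation of paths in chambers.

In our deformations the heights of $\gamma^\varepsilon$ are, up to order, the coordinates of $z+\varepsilon\xi$, where $\xi$ is smooth on each interval of a fixed subdivision. Derivatives and $W$ are computed interval by interval and summed over the coordinates. Put
$$\sigma=\sum_a\xi_a,\qquad\alpha=\langle\xi,z\rangle,\qquad P=\langle\xi',z'\rangle .$$
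The functions $\sigma$ and $\alpha$ are continuous, because the sum of the heights of $\gamma^\varepsilon$ and the sum of their squares are.

\begin{lem}\label{variation}
If $\gamma^\varepsilon$ is defined for small $\varepsilon\ge0$, then $W(z,\xi)\ge0$. If moreover $W(z,\xi)=0$, then
\begin{equation}\label{second}
W(\xi)-\frac{W(\sigma)}N\ge\int\big(\alpha'^2+(P+\alpha)^2-4\alpha^2\big)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $\eta$ be obtained by subtracting $\sigma/N$ from each coordinate of $\xi$, and put $u=z+\varepsilon\eta$. Translating and rescaling $\gamma^\varepsilon$ gives a loop in $Y_n$ with squared speed
$$\frac{|u'|^2}{|u|^2}-\frac{\langle u,u'\rangle^2}{|u|^4}.$$
Since $|z|=|z'|=1$, its speed is
$$1+\varepsilon(P-\alpha)+\frac{\varepsilon^2}2\Big(|\eta'|^2-|\eta|^2-\alpha'^2-(P+\alpha)^2+4\alpha^2\Big)+O(\varepsilon^3).$$
Integrate and apply Lemma \ref{locmin}.
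\end{proof}

\subsection{Convex functions}

Let $I$ be a cyclic interval of black points with $2\le|I|\le n-1$. Along a maximal chain, the rank of the restriction $\pi|_I$ increases by $0$ or $1$ at each step. So the heights of $\gamma(t)|_I$ are $|I|-1$ of the heights of $\gamma(t)$. Let $H_I(t)$ be their sum. The functions $h_i$ and $-k_j$ along $\gamma$ are the cases $|I|=2$ and $|I|=n-1$.

\begin{lem}\label{convex}
The function $H_I$ is convex, and $\int H_I>0$.
\end{lem}

\begin{proof}
Let $\pi\le\pi'$ be noncrossing. Inside each block of $\pi'$, merge the blocks of $\pi$ which meet $I$. The result is noncrossing. Indeed, if a block $C$ of $\pi$ misses $I$, then $I$ and all blocks meeting $I$ lie in a single arc of the complement of $C$. The rank of the result is $\rk\pi+\rk\pi'|_I-\rk\pi|_I$.

Take a nonnegative $s\in\T$, and apply this construction to $\pi=\gamma(t)_\lambda$ and $\pi'=\gamma(t)_{\lambda+\varepsilon s(t)}$. With the convention $h_{aa}=-\infty$, the new merge heights are
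$$\min\Big(h_{ab},\ \min_{i,j\in I}\max(h_{ai},\,h_{ij}-\varepsilon s,\,h_{jb})\Big).$$
The heights of the restriction to $I$ are lowered by $\varepsilon s$, and the others are unchanged. Lemma \ref{variation} gives $W(H_I,s)\le0$.

Suppose $\int H_I=0$. Then $W(H_I,\cdot)$ vanishes on constants and is nonpositive on nonnegative functions, so it vanishes. By \eqref{green}, $H_I=0$. Taking $s=1$ now gives $\alpha=P=0$, and \eqref{second} reads $-Lr(1-r/N)\ge0$ with $r=|I|-1$. This is false.
\end{proof}

\begin{prop}\label{pi}
We have $L>\pi$.
\end{prop}

\begin{proof}
Suppose $L\le\pi$. Then $G_s\ge0$, so convex functions are nonnegative by \eqref{green}. Thus $h_i\ge0\ge k_j$ for all $i,j$.

For any $x$, put $\lambda=\min_ih_i(x)$. A block of $x_{<\lambda}$ which is an interval must be a singleton $\{j\}$, and then $k_j(x)\ge\lambda$. So at every time some $h_i$ vanishes.

Choose an $h_i$ with at least two zeros. It is not identically zero, so $\{h_i>0\}$ has a component $K$, whose length is less than $\pi$. Then
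$$W(h_i,h_i1_K)=\int_K(h_i'^2-h_i^2)\,dt>0,$$
contradicting convexity.
\end{proof}

\section{Isolated sets and the CAT(0) property}

\subsection{Existence}

\begin{prop}\label{exist}
Either $\gamma$ or $\gamma^*$ has an isolated set.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{planar} and Proposition \ref{pi}, we may apply Proposition \ref{wirt} to $V$. By \eqref{zero}, we are in its equality case. Hence $\gamma(t)_{<0}\le\gamma(t')_0$ for all $t,t'$.

The common refinement $\pi$ of the $\gamma(t')_0$ is noncrossing, and $\gamma(t)_{<0}\le\pi\le\gamma(t)_0$ for all $t$. Take a block of $\pi$ which is an interval. If it is a singleton $\{j\}$, then $k_j\ge0$ along $\gamma$. Otherwise it contains some $\{i,i+1\}$, and $h_i\le0$ along $\gamma$. Both contradict Lemma \ref{convex}.
\end{proof}

\subsection{Size}

We regard a noncrossing partition as the permutation sending each point to the next point of its block in the cyclic order. Two partitions are \emph{discordant} if these permutations agree at no point.

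\begin{lem}\label{discordant}
There is $\delta>0$ such that $\gamma(t)_\mu$ and $\gamma(t+L/2)_{\mu'}$ are discordant whenever $|\mu+\mu'|<\delta$.
\end{lem}

\begin{proof}
By Lemmas \ref{anti} and \ref{convex}, there is $\delta>0$ with $H_I(t)+H_I(t+L/2)\ge\delta$ for all $I$ and $t$. Suppose both permutations send $a$ to $b$.

If $b=a$, then $k_a(t)+k_a(t+L/2)>-\delta$. If $b=a+1$, then $h_a(t)+h_a(t+L/2)<\delta$. Both are impossible.

In the remaining case, consider the cyclic intervals $I=[b,a]$ and $I'=[a,b-1]$. They cover the black points and meet only in $a$. Let $\pi$ be comparable with a partition $\pi_0$ sending $a$ to $b$. We claim that every block of $\pi$ meeting both $I$ and $I'$ contains $a$. If $\pi\le\pi_0$, this holds because $I$ is a union of blocks. If $\pi\ge\pi_0$, it holds because $a$ and $b$ lie in one block.

Therefore $\rk\pi=\rk\pi|_I+\rk\pi|_{I'}$. So at both times $t$ and $t+L/2$, the function $H_I+H_{I'}$ equals the sum of all heights, which is zero. This again contradicts the choice of $\delta$.
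\end{proof}

\begin{prop}\label{size}
An isolated set $S$ satisfies $4\le|S|\le n-4$.
\end{prop}

\begin{proof}
The complement of $S$ is isolated too, so it suffices to exclude $|S|\le3$. Let $k_S>\ell$ with $\ell$ convex, and put
$$\lambda(t)=\tfrac12\big(\ell(t)-\ell(t+L/2)\big).$$
Then $\lambda(t+L/2)=-\lambda(t)$, and $\lambda\le\ell$ by Lemma \ref{anti}. For $\mu$ near $\lambda(t)$, the set $S$ is a union of blocks of $\gamma(t)_\mu$. By Lemma \ref{discordant}, the restriction $\gamma(t)_\mu|_S$ is discordant with $\gamma(t+L/2)_{-\lambda(t)}|_S$.

On a set with at most three points, two discordant partitions have ranks adding up to $|S|-1$. Thus $\gamma(t)_\mu|_S$ does not jump at $\mu=\lambda(t)$, for any $t$. It follows that $\gamma(t)_{\lambda(t)}|_S$ is independent of $t$. It is then discordant with itself, which is absurd.
\end{proof}

\subsection{Number}

\begin{prop}\label{number}
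There are no four pairwise disjoint isolated sets.
\end{prop}

\begin{proof}
Suppose $S_1,\dots,S_4$ are such sets, with $k_{S_j}>\ell_j$. After adding a small constant, we may assume that each $\ell_j-\delta$ is convex, for some $\delta>0$.

Given $c\in\R^4$ and a small $\varepsilon$ of either sign, replace $h_{ab}$ by
$$h_{ab}+\varepsilon c_j\min(h_{ab}-\ell_j,0)\qquad(a,b\in S_j),$$
and leave the other merge heights unchanged. This defines a loop in $X_n$. Indeed, $S_j$ is a union of blocks at level $\ell_j(t)$, and the operation for $S_j$ only reparametrizes the lower levels inside those blocks. It does not change any $k_{S_i}$, so the four operations can be performed in turn.

The variation field is $\xi=\sum c_jy_j$. Here $y_j$ equals $z_a-\ell_j$ on the heights below $\ell_j$ which come from mergers inside $S_j$, and it vanishes on the other heights. The $y_j$ have disjoint supports. Since both signs of $\varepsilon$ are allowed, Lemma \ref{variation} gives $W(z,y_j)=0$.

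Let $s_j\ge0$ be minus the sum of the coordinates of $y_j$. It is not identically zero, because $\int k_i<0<\int\ell_j$ for $i\in S_j$. Hence
$$W(y_j)=W(z,y_j)+W(\ell_j,s_j)\le-\delta\int s_j<0 .$$
So $W(\xi)<0$ for every $c\ne0$.

Choose $c\neq0$ satisfying the three linear conditions
$$\int\sigma\,dt=\int\alpha\cos\omega t\,dt=\int\alpha\sin\omega t\,dt=0 .$$
The first gives $W(\sigma)\ge0$. Let $\bar\alpha$ be the mean of $\alpha$. Since $\int(P-\alpha)=W(z,\xi)=0$, the function $P+\alpha$ has mean $2\bar\alpha$. The right side of \eqref{second} is therefore at least
$$\int\big(\alpha'^2-4(\alpha-\bar\alpha)^2\big)\,dt .$$
This is nonnegative, because $\alpha-\bar\alpha$ only has frequencies at least $2\omega>2$. Thus \eqref{second} gives $W(\xi)\ge0$, a contradiction.
\end{proof}

Propositions \ref{pi}, \ref{exist}, \ref{size} and \ref{number} together prove the theorem of the introduction.

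\begin{cor}
The Brady--McCammond conjecture holds if and only if, for every $n$, no isometrically embedded circle in $Y_n$ of length in $(\pi,2\pi)$ has an isolated set $S$ with $4\le|S|\le n-4$. In particular it holds for $n\le7$, as was shown in \cite{BM,HKS,Je}.
\end{cor}

\begin{proof}
A CAT(1) space contains no isometrically embedded circle of length less than $2\pi$. Conversely, if the conjecture fails, then $\gamma$ or $\gamma^*$ is a circle of the stated kind.
\end{proof}

\begin{rem}
An isolated set and its complement give two directions on which $W$ is negative. The proof of Proposition \ref{number} needs four, because it imposes three linear conditions. This is the gap between our theorem and the conjecture, and we have not been able to close it.
\end{rem}

\end{document}
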